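\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Wigner negativity and entanglement under decoherence]{On the persistence of Wigner negativity and entanglement under decoherence in a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

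\begin{abstract}
Position decoherence makes the Wigner function of every state of a free particle non-negative in finite time. We prove that any non-constant bounded potential destroys this property, in every dimension and for every noise strength. For confining polynomial potentials, we show that finite-time Wigner positivity and finite-time disentanglement occur exactly when the potential is quadratic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Position decoherence}
In this paper, we ask whether decoherence can make a particle in a potential exactly classical in finite time. The state $\rho_t$ is a density operator on $\mathcal H=L^2(\R^n)$ and solves the Joos--Zeh equation \cite{JZ}
\begin{equation}\label{JZ}
\partial_t\rho_t=\cL\rho_t:=-i[H,\rho_t]+G\rho_t,\qquad
G\rho:=-\frac D2\sum_{j=1}^n[x_j,[x_j,\rho]].
\end{equation}
Here $D>0$, $H=p^2+V(x)$, $p=-i\nabla$, and we have set $\hbar=1$ and the mass equal to $1/2$. We consider real potentials satisfying one of two conditions:
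\begin{itemize}
\item[(B)] $V\in L^\infty(\R^n)$;
\item[(P)] $V$ is a polynomial of degree $2m\ge4$ whose leading homogeneous part is positive away from the origin.
\end{itemize}
In both cases \eqref{JZ} generates a semigroup $\beta_t$ of completely positive, trace preserving maps (Appendix~\ref{app}). Adding a constant to $V$ does not change $\beta_t$, so we assume $V\ge1$.

The Wigner function (Weyl symbol) of an operator $A$ is
\[
w_A(x,\xi)=\int A(x+u/2,x-u/2)\,e^{-i\xi\cdot u}\,du .
\]
Two standard notions of exact classicality at time $t$ are the following.
\begin{itemize}
\item[(W$_t$)] $w_{\beta_t(\rho)}\ge0$ for every density operator $\rho$.
\item[(E$_t$)] $\beta_t$ is entanglement breaking: $\beta_t\otimes\mathrm{id}$ maps every state of the particle and a reference system to a separable state.
\end{itemize}
By the semigroup property, each of them holds at all later times once it holds at $t$.

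For $V=0$, Di\'osi and Kiefer \cite{DK} proved that (W$_t$) holds for $t\ge3^{1/4}(2D)^{-1/2}$. Di\'osi \cite{Di} and Dodd and Halliwell \cite{DH} showed that (E$_t$) holds after a comparable time. Di\'osi \cite{Di} posed the problem of deciding, for a given generator, whether disentanglement takes a finite time. The inclusion of a potential in \eqref{JZ} is raised in \cite{DH}. To our knowledge, (W$_t$) and (E$_t$) have been decided for \eqref{JZ} only when $V$ is at most quadratic, in which case the equation can be solved explicitly.

\smallskip
\underline{Notation.} $\cS_1$ and $\cS_2$ are the trace and Hilbert--Schmidt classes, with norms $\|\cdot\|_1$ and $\|\cdot\|_2$. We write $\|\cdot\|$ for vector and operator norms, $\ad_AB=[A,B]$, $K:=H^{1/2}$, and $\one(K\le R)$, etc., for spectral projections. For $A,B\in\cS_1$, the function $w_A$ is continuous, and
\begin{equation}\label{moyal}
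|w_A|\le2^n\|A\|_1,\qquad \Tr(AB)=\int w_Aw_B\,d\mu,\qquad d\mu:=(2\pi)^{-n}dx\,d\xi .
\end{equation}
We use the Gaussians
\[
\phi_{x_0,\xi_0,\sigma}(u)=(\sigma^2/\pi)^{n/4}e^{-\sigma^2(u-x_0)^2/2+i\xi_0\cdot u},
\]
whose Wigner functions are $2^ne^{-\sigma^2|x-x_0|^2-|\xi-\xi_0|^2/\sigma^2}$. Constants $c,C>0$ may depend on $n,D,V$ and on the time interval considered. They do not depend on the large parameters $P,R,L,\eta,\nu$ or on points of phase space.

\subsection{Main results}

\begin{theorem}\label{thmB}
Assume Condition (B), and let $V$ not be constant almost everywhere. Then, for every $D>0$ and $t>0$, there is a pure state $\rho$ such that the Wigner function of $\beta_t(\rho)$ takes negative values.
\end{theorem}

There is no assumption on the size, regularity or decay of $V$. Examples are periodic potentials such as $\eps\cos x$, bounded random potentials, and systems of several particles with bounded interactions.

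\begin{theorem}\label{thmP}
Assume Condition (P). For every $D>0$ and $T>0$ there are orthonormal eigenvectors $\psi_0,\psi_1$ of $H$ such that, for each $t\in[0,T]$,
\begin{itemize}
\item[(a)] the Wigner function of $\beta_t(\kb\psi\psi)$ takes negative values for some $\psi$ in the span of $\psi_0,\psi_1$;
\item[(b)] $\beta_t\otimes\mathrm{id}$ maps the pure state $2^{-1/2}(\psi_0\otimes e_0+\psi_1\otimes e_1)\in\mathcal H\otimes\mathbb C^2$ to a state whose partial transpose is not positive.
\end{itemize}
\end{theorem}

This covers the quartic oscillator and the quartic double well. Both theorems are proven in Section~\ref{sec:main}.

\begin{corollary}\label{cor}
Let $V$ be bounded, or a polynomial whose leading part is positive away from the origin. Then (W$_t$) holds for some $t<\infty$ if and only if $V$ is a polynomial of degree at most two. In the polynomial case the same is true of (E$_t$).
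\end{corollary}

\begin{proof}
Necessity follows from the two theorems, since separable states have positive partial transpose. Sufficiency is known. For constant $V$ see \cite{DK,DH}. For an oscillator, $\beta_t$ is a unitary evolution followed by a Gaussian convolution in phase space whose covariance tends to infinity in all directions, and the same arguments apply; see \cite{BO,Do,Ri}.
\end{proof}

\begin{remark}
Under (P), every pure state of the particle and a reference system whose reduced density operator on $\mathcal H$ is injective stays entangled forever. An example is a two-mode squeezed vacuum with arbitrarily weak squeezing. Indeed, filtering the reference system produces vectors arbitrarily close to the one in Theorem~\ref{thmP}(b). Filtering preserves separability, and the conclusion of (b) is an open condition.
\end{remark}

\begin{remark}
We do not decide (E$_t$) for bounded potentials, and we do not treat unbounded non-polynomial potentials. Our proofs use high energies and give no useful lower bound on the amount of negativity.
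\end{remark}

\subsection{Earlier results and outline of the method}
The theorem of \cite{DK} and its disentanglement version were extended to quadratic Hamiltonians with linear couplings in \cite{BO,Do,Ri}; see also \cite{Ei}. These works rely on the explicit Gaussian propagator. In finite dimensions, every primitive quantum Markov semigroup becomes entanglement breaking in finite time \cite{HRS}.

For non-quadratic Hamiltonians, decoherence is known to make the evolution \emph{approximately} classical in the semiclassical regime \cite{HRR,GZ}. Layton, Sagawa and Funo \cite{LSF} determine when collisional decoherence \emph{preserves} non-negativity of Wigner functions at all times. Failure of that property can be detected at short times. It does not exclude that the noise later removes all negativity, which is what we rule out here.

Our main estimate is an exponential bound on the energy transferred by the noise. We obtain it by deforming $\beta_t$ with the maps $X\mapsto e^{\omega(K)}Xe^{\omega(K)}$. Conjugation by exponential weights goes back to Combes and Thomas \cite{CT} and, for heat kernels, to Davies \cite{Da1}. Sigal and Wu \cite{SW} use two-sided conjugations of Lindblad semigroups, with weights in position. Our weights commute with $H$, so only the noise has to be estimated. For this we bound matrix elements between distant energies by iterated commutators, as is done for spin systems in \cite{ADH,AKL}.

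Theorem~\ref{thmB} is proven by contradiction in two steps. First, (W$_t$) forces $V$ to be entire. Second, for an entire non-constant $V$, there are points at which a Laplace transform in $\xi$ of the Wigner function of a fast particle is too small for that function to be non-negative. For Theorem~\ref{thmP}, we show that the coherence between two distant energy levels decays so slowly that it exceeds the overlap of their evolved populations.

Section~\ref{sec:main} derives the theorems from four propositions. Section~\ref{sec:ineq} contains general inequalities, which are used in Section~\ref{sec:props} to prove the propositions. The semigroup is constructed in Appendix~\ref{app}.

\section{Proof of Theorems \ref{thmB} and \ref{thmP} given Propositions \ref{p:tail}--\ref{p:poly}}\label{sec:main}

For $R,\ell>0$, let
\[
\Gamma(R,\ell):=\max_j\|\one(K\ge R+\ell)\,p_j\,\one(K\le R)\|.
\]
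Since $p^2\le H$, we have $\Gamma(R,\ell)\le R$.

\begin{prop}\label{p:tail}
Assume (B) or (P). Let $1\le P_1\le P_2-1$, $\nu\ge1$ and $\kappa\in(0,1]$. Suppose that
\begin{equation}\label{hyp}
\Gamma(R,\ell)\le C_0(R+\ell)e^{-(1+\kappa)\nu\ell}\qquad\text{for }P_1\le R<R+\ell\le P_2 .
\end{equation}
Let $g=\exp\big(\nu\min\{(K-P_1)_+,P_2-P_1\}\big)$. Then, with $C=C(n,D,\kappa,C_0)$,
\[
\|g^{\pm1}\beta_t(X)g^{\pm1}\|_2\le Ce^{C\nu^2t}\|g^{\pm1}Xg^{\pm1}\|_2,\qquad X\in\cS_2 .
\]
\end{prop}

\begin{prop}\label{p:entire}
Assume (B), and let (W$_t$) hold for some $t$. Then $V$ agrees almost everywhere with an entire function, and
\[
M(s):=\sup_{|\im z|\le s}|V(z)|\le Ce^{Cs^2}.
\]
\end{prop}

\begin{prop}\label{p:bdd}
Let $V$ be entire, with $M(s)<\infty$ for all $s$, and fix $C_1>0$. Let $\eta$ and $P$ be sufficiently large and satisfy $M(1.001\eta+3)\le P^{1.1}$ and $\eta\le C_1\log P$. Then
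\[
\Gamma(R,\ell)\le C(R+\ell)e^{-1.0005\,\eta\ell}\qquad\text{for }R\ge P,\ \ell>0 .
\]
\end{prop}

\begin{prop}\label{p:poly}
Assume (P). For large $P$,
\[
\Gamma(R,\ell)\le eR\,e^{-2\ell\log P}\qquad\text{for }P\le R<R+\ell\le3P .
\]
\end{prop}

\subsection{Proof of Theorem \ref{thmB}}
Every density operator is a mixture of pure states, so it is enough to disprove (W$_t$). Suppose that it holds. By Proposition~\ref{p:entire}, $V$ is entire. For $x,y\in\R^n$, set
\[
I(x,y):=\int_0^1\re V(x+isy)\,ds=\int_0^1\re V(x+i(2s-1)y)\,ds .
\]

\emph{Step 1: choice of parameters.} The function $\log M(s)$ is convex by the three lines theorem, and unbounded by Liouville's theorem. Hence $cs\le\log M(s)\le Cs^2$ for large $s$. Since $1.005>1.002^2$, there are arbitrarily large $s$ with $M(1.002s)\le M(s)^{1.005}$. For such an $s$, define
\[
\eta:=s+1,\qquad P^{1.1}:=M(1.001\eta+3).
\]
Then $P\to\infty$ with $s$, and
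\begin{equation}\label{par}
\eta\le C\log P,\qquad M(\eta-1)\ge P^{1.094},\qquad |\nabla V(z)|\le CP^{1.1}\ \text{ for }|\im z|\le\eta .
\end{equation}

We claim that there are $x_0,y\in\R^n$ with
\begin{equation}\label{Ilarge}
1\le|y|\le\eta,\qquad I(x_0,y)\ge P^{1.09}.
\end{equation}
We use Rogosinski's argument for typically real functions \cite{Ro}. Let $I^*$ be the supremum of $I(x,y)$ over $x\in\R^n$, $|y|\le\eta$. Fix $x$ and a unit vector $\theta$, and let
\[
F(\zeta)=\int_0^\zeta\big(I^*-V(x+\zeta'\theta)\big)\,d\zeta'=\sum_{k\ge1}c_k\zeta^k .
\]
The $c_k$ are real, and $\im F(u+iv)=v\,(I^*-I(x+u\theta,v\theta))\ge0$ for $0\le v\le\eta$. We have
\[
c_k\eta^k=\frac2\pi\int_0^\pi\im F(\eta e^{i\vartheta})\sin k\vartheta\,d\vartheta,\qquad |\sin k\vartheta|\le k\sin\vartheta .
\]
Therefore $|c_k|\eta^{k-1}\le kc_1\le kI^*$, and so $|F'(\zeta)|\le2\eta^3I^*$ for $|\zeta|\le\eta-1$. This gives $M(\eta-1)\le3\eta^3I^*$. Together with \eqref{par}, it yields the second inequality in \eqref{Ilarge} for some $x_0$ and $|y|\le\eta$. Since $I(x_0,y)\le M(|y|)$, we also have $|y|\ge1$.

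\emph{Step 2: choice of the initial state.} Let
\[
\sigma=P^{0.02},\qquad \xi_0=Py/|y|,\qquad \phi=\phi_{x_0,\xi_0,\sigma},\qquad \varsigma=\beta_t'(\kb\phi\phi).
\]
Here $\beta'_t$ is the semigroup with $H$ replaced by $-H$, which is the adjoint of $\beta_t$ in $\cS_2$. Put $N_0=|x-x_0|^2+p^2$.

Since $\nabla V$ is bounded on $\R^n$, the Hamiltonian flow multiplies the expectations of $1+|p-\xi_0|^2$ and of $1+N_0$ by at most $e^{Cs}$ in time $s$. The map $e^{sG}$ adds $nDs$ to each of them. By the product formula \eqref{trotter},
\[
\Tr(\varsigma|p-\xi_0|^2)\le C\sigma^2,\qquad \Tr(\varsigma N_0)\le CP^2 .
\]
Operator monotonicity of the square root gives $0\le K-|p|\le\|V\|_\infty^{1/2}$. Hence also $\Tr(\varsigma(K-P)^2)\le C\sigma^2$.

Let $P_1=P+C_2\sigma$, $\Pi=\one(K\le P_1)$ and $Q=\one(N_0\le C_2P^2)$. If the constant $C_2$ is large, then $(1-\Pi)\varsigma^{1/2}$ and $(1-Q)\varsigma^{1/2}$ have Hilbert--Schmidt norm at most $1/4$. Thus $\Tr(Q\Pi\varsigma\Pi)\ge1/4$. As $Q$ has rank at most $CP^{2n}$, there is a unit vector $\psi\in\operatorname{Ran}\Pi$ with $\langle\psi,\varsigma\psi\rangle\ge cP^{-2n}$. The state $\rho:=\beta_t(\kb\psi\psi)$ therefore satisfies
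\begin{equation}\label{hit}
\langle\phi,\rho\phi\rangle\ge cP^{-2n}.
\end{equation}

\emph{Step 3: lower bound.} By assumption, $w_\rho\ge0$. Write \eqref{hit} as a phase space integral using \eqref{moyal}. The complement of
\[
\Omega=\{|x-x_0|\le\sigma^{-1}\log P,\ |\xi-\xi_0|\le\sigma\log P\}
\]
contributes at most $Ce^{-(\log P)^2/2}$. Hence $\int_\Omega w_\rho\,d\mu\ge cP^{-2n}$. By a covering argument, there is $x_1$ with $|x_1-x_0|\le\sigma^{-1}\log P$ such that
\[
\int_{\Omega\cap\{|x-x_1|\le1/P\}}w_\rho\,d\mu\ge cP^{-3n}.
\]
By \eqref{par} and \eqref{Ilarge}, $I_1:=I(x_1,y)\ge\frac12P^{1.09}$.

Let $\phi_1=\phi_{x_1,0,P}$ and $\varphi=e^{y\cdot p}\phi_1=\phi_1(\cdot-iy)$. The Wigner function of $\kb\varphi\varphi$ is
\[
2^ne^{2y\cdot\xi}e^{-P^2|x-x_1|^2-|\xi|^2/P^2}.
\]
Using $w_\rho\ge0$ again, we obtain
\begin{equation}\label{lower}
\langle\varphi,\rho\varphi\rangle\ge cP^{-3n}e^{2|y|(P-\sigma\log P)}\ge\exp\big(2|y|P-P^{0.03}\big).
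\end{equation}

\emph{Step 4: upper bound.} By the Feynman--Kac formula \cite{Si},
\[
e^{-\tau H}(u,v)=\frac{e^{-(u-v)^2/4\tau}}{(4\pi\tau)^{n/2}}\,
\mathbb E\exp\Big(-\tau\int_0^1V\big((1-s)u+sv+\sqrt{2\tau}\,b_s\big)ds\Big),
\]
where $b$ is the standard Brownian bridge. The right side is entire in $(u,v)$, and it is bounded when the imaginary parts are bounded. Shifting contours gives
\[
\langle\varphi,e^{-\tau H}\varphi\rangle=\iint\phi_1(u)\,e^{-\tau H}(u-iy,v+iy)\,\phi_1(v)\,du\,dv .
\]
By \eqref{par}, the kernel in this integral has modulus at most
\[
(4\pi\tau)^{-n/2}e^{|y|^2/\tau-\tau I_1}\,
\mathbb E\exp\Big(C\tau P^{1.1}\big(|u-x_1|+|v-x_1|+\sqrt\tau\sup_s|b_s|\big)\Big).
\]
Let $R\ge P$ and $\tau=|y|/R$. Then $\tau P^{1.1}\le P$ and $\tau^{3/2}P^{1.1}\le1$. So the last factor contributes at most a constant after integration against $\phi_1(u)\phi_1(v)$. Since $\one(K\le R)\le e^{\tau(R^2-H)}$, we find
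\begin{equation}\label{shell}
\langle\varphi,\one(K\le R)\varphi\rangle\le CR^{n/2}e^{2|y|R-I_1/R}.
\end{equation}

By Proposition~\ref{p:bdd}, condition \eqref{hyp} holds with $\nu=\eta+1$, $\kappa=10^{-4}$ and any $P_2$. Since $g\psi=\psi$, Proposition~\ref{p:tail} gives $\rho\le e^{C\eta^2}g^{-2}$. Letting $P_2\to\infty$, we get
\[
\rho\le e^{C\eta^2}e^{-2\nu(K-P_1)_+}\le e^{C\eta^2}\sum_{k\ge0}e^{-2\nu k}\one(K\le R_k),\qquad R_k:=P_1+k+1 .
\]
With \eqref{shell} and $\nu\ge|y|+1$, this yields
\[
\langle\varphi,\rho\varphi\rangle\le e^{C\eta^2+2|y|(P_1+1)}\sum_{k\ge0}R_k^{n/2}e^{-2k-I_1/R_k}.
\]
If $R_k\le2P$, then $I_1/R_k\ge P^{0.09}/4$. Otherwise $k\ge P/2$. Hence, for large $P$,
\[
\langle\varphi,\rho\varphi\rangle\le\exp\big(2|y|P-P^{0.09}/5\big).
\]
This contradicts \eqref{lower}. \hfill$\qed$

\subsection{Proof of Theorem \ref{thmP}}
The operator $H$ has compact resolvent, and its eigenfunctions are Schwartz functions. Let $\psi_0$ be the ground state. Take $P$ large and such that $2P$ is an eigenvalue of $K$, with normalized eigenvector $\psi_1$. Put $\nu=\log P$ and
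\[
A_t=\beta_t(\kb{\psi_0}{\psi_0}),\qquad B_t=\beta_t(\kb{\psi_1}{\psi_1}),\qquad X_t=\beta_t(\kb{\psi_0}{\psi_1}).
\]
We first prove that
\begin{equation}\label{viol}
\|X_t\|_2^2>\Tr(A_tB_t),\qquad 0\le t\le T .
\end{equation}

By Proposition~\ref{p:poly}, we may apply Proposition~\ref{p:tail} with $\kappa=1$ on the intervals $[P,2P]$ and $[2P,3P]$. Call the weights $g_1$ and $g_2$. The first gives
\begin{equation}\label{overlap}
\Tr(A_tB_t)\le\|g_1A_tg_1\|_2\,\|g_1^{-1}B_tg_1^{-1}\|_2\le e^{C\nu^2-2\nu P}.
\end{equation}
Let $\Pi=\one(K\le3P)$ and $X_t^\perp=X_t-\Pi X_t\Pi$. Since $g_2X_0g_2=X_0$, the second weight gives $\|X_t^\perp\|_2\le e^{C\nu^2-\nu P}$.

By complete positivity,
\[
\mathbf R:=\begin{pmatrix}A_t&X_t\\X_t^*&B_t\end{pmatrix}\ge0 .
\]
As $A_t,B_t\le1$, this implies $X_tX_t^*\le A_t$ and $X_t^*X_t\le B_t$. By \eqref{energy}, $\|KX_t\|_2+\|X_tK\|_2\le CP$.

Let $\delta_j=\ad_{x_j}$, a self-adjoint operator on $\cS_2$. Since $|x|^4\le CH$, we have $\|\delta_j^2X_t^\perp\|_2\le CP$. Hence
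\[
\|\delta_jX_t^\perp\|_2^2\le\|\delta_j^2X_t^\perp\|_2\|X_t^\perp\|_2\le CPe^{C\nu^2-\nu P}.
\]
The same bound $|x|^4\le CH$ gives $\|x_j\Pi\|^2\le CP$, so $\|\delta_j(\Pi X_t\Pi)\|_2^2\le CP\|X_t\|_2^2$. By \eqref{diss},
\[
\frac d{dt}\|X_t\|_2^2=-D\sum_j\|\delta_jX_t\|_2^2\ge-CP\|X_t\|_2^2-e^{-\nu P/2}.
\]
Thus $\|X_t\|_2^2\ge e^{-CTP}-Te^{-\nu P/2}$. Since $\nu=\log P\to\infty$, comparison with \eqref{overlap} proves \eqref{viol}.

If (a) failed, the matrix of Wigner functions of the entries of $\mathbf R$ would be non-negative at every point. Then $|w_{X_t}|^2\le w_{A_t}w_{B_t}$, and integration would contradict \eqref{viol}.

If (b) failed, the partial transpose of $\mathbf R$ would be non-negative. So would the unitarily equivalent operator
\[
\mathbf R'=\begin{pmatrix}B_t&-X_t\\-X_t^*&A_t\end{pmatrix}.
\]
This gives $0\le\Tr(\mathbf R\mathbf R')=2\Tr(A_tB_t)-2\|X_t\|_2^2$, a known inequality for such block matrices \cite{Li}. It again contradicts \eqref{viol}. \hfill$\qed$

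\section{Inequalities for commutators and for deformed semigroups}\label{sec:ineq}

The first two lemmas are standard, and we state them in the form needed below.

\begin{lemma}\label{l:syl}
Let $A\ge a$ and $B\le b<a$ be self-adjoint. Let $T$ be bounded, and suppose that the form $AT-TB$ is given by a bounded operator $S$. Then $\|T\|\le\|S\|/(a-b)$.
\end{lemma}

\begin{proof}
We have $T=\int_0^\infty e^{-sA}Se^{sB}\,ds$ in the weak sense.
\end{proof}

Suppose that $V$ satisfies (P), or is bounded together with all its derivatives. Applying the lemma $k$ times, with the gap $(R+\ell)^2-R^2\ge2R\ell$, we obtain
\begin{equation}\label{iter}
\Gamma(R,\ell)\le(2R\ell)^{-k}\max_j\|\ad_H^k(p_j)\,\one(K\le R)\| .
\end{equation}

\begin{lemma}\label{l:HS}
Let $R,L\ge1$, $b>0$ and $Lb\le24R^2$. For $F\in C_c^\infty([-L,L])$, put $F_H=F((H-R^2)/b)$.
\begin{itemize}
\item[(a)] Under (B) or (P), $\|[x_j,F_H]\|\le CL\|F\|_{C^5}R/b$, and $[H,[x_j,F_H]]=-2i[p_j,F_H]$ in the sense of forms.
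\item[(b)] Under (B), and for $b=R$, we have $\|\ad_{x_j}^l(F_H-F_{p^2})\|\le CL\|F\|_{C^5}/R$ for $l=0,1,2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r(\zeta)=((H-R^2)/b-\zeta)^{-1}$. The Helffer--Sj\"ostrand formula \cite{Da2} reads $F_H=\pi^{-1}\int\bar\partial\tilde F(\zeta)\,r(\zeta)\,d^2\zeta$. Here $\tilde F$ is supported in $[-L,L]\times[-1,1]$, and $|\bar\partial\tilde F|\le C\|F\|_{C^5}|\im\zeta|^4$. On this set
\[
\|p_jr\|\le\|Kr\|\le CR/|\im\zeta|,\qquad [x_j,r]=-2ib^{-1}rp_jr .
\]
These relations and $[H,rp_jr]=b[p_j,r]$ give (a).

For (b), let $r_0$ be the corresponding resolvent of $p^2$. Then $r-r_0=-R^{-1}rVr_0$. Since $V$ commutes with $x_j$, the same relations show that $\|\ad_{x_j}^l(r-r_0)\|\le CR^{-1}|\im\zeta|^{-4}$ for $l\le2$.
\end{proof}

\begin{lemma}\label{l:def}
Let $f$ be a positive bounded function of $H$ with bounded inverse. Suppose that $\|f^{-1}[x_j,f]\|\le\Lambda$ for all $j$.
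\begin{itemize}
\item[(a)] Under (B) or (P), $\|f^{\pm1}\beta_t(X)f^{\pm1}\|_2\le e^{2nD\Lambda^2t}\|f^{\pm1}Xf^{\pm1}\|_2$.
\item[(b)] Under (B), if also $\|f^{-1}\ad_{x_j}^2f\|\le\Lambda^2$ for all $j$, then $\beta_t(f^2)\le e^{2nD\Lambda^2t}f^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $f$ commutes with $H$. By \eqref{trotter}, it suffices to prove both bounds with $\beta_t$ replaced by $e^{tG}$.

(a) Let $\hat f(X)=fXf$ and $Y_j=f^{-1}[x_j,f]$. The maps $\hat f^{\pm1}$ preserve the domain of $\delta_j=\ad_{x_j}$, and
\[
\hat f^{-1}\delta_j\hat f=\delta_j+Z_j,\qquad \hat f\delta_j\hat f^{-1}=\delta_j+Z_j^*,\qquad Z_jX:=Y_jX-XY_j^* .
\]
Note that $\|Z_j\|\le2\Lambda$. Let $v=\hat f^{\pm1}e^{tG}X$ with $t>0$. Using $\re\langle a,b\rangle\ge-\frac14\|a-b\|^2$, we get
\[
\frac d{dt}\|v\|_2^2=-D\sum_j\re\langle(\delta_j+Z_j)v,(\delta_j+Z_j^*)v\rangle\le4nD\Lambda^2\|v\|_2^2 .
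\]

(b) Let $G_j=-\frac D2\ad_{x_j}^2$. The Leibniz rule gives $\|f^{-1}G_j(f^2)f^{-1}\|\le2D\Lambda^2$, so $G_j(f^2)\le2D\Lambda^2f^2$. The map $e^{tG_j}$ is positive. Gronwall's inequality, applied to each expectation value, gives $e^{tG_j}(f^2)\le e^{2D\Lambda^2t}f^2$. Finally, $e^{tG}=\prod_je^{tG_j}$.
\end{proof}

\section{Proof of Propositions \ref{p:tail}--\ref{p:poly}}\label{sec:props}

\subsection{Proof of Proposition \ref{p:tail}}
Choose a smooth function $\omega$, constant on $(-\infty,P_1]$ and on $[P_2,\infty)$, such that
\[
0\le\omega'\le\nu,\qquad |\omega^{(l)}|\le C_l\nu^l,\qquad \|\omega(K)-\log g\|\le1 .
\]
Let $f=e^\omega$ and $T=[x_j,f(K)]$. Up to a constant, $f(K)$ is a $C_c^\infty$ function of $H$, so $T$ is bounded. By Lemma~\ref{l:def}(a), it suffices to show that $\|f(K)^{-1}T\|\le C\nu$.

Divide $[P_1,P_2)$ into consecutive intervals $J_1,\dots,J_N$ of equal length $\lambda\in[\frac1{2\nu},\frac1\nu]$. Let $J_0=[0,P_1)$ and $J_{N+1}=[P_2,\infty)$. Put $\Pi_a=\one(K\in J_a)$ and $T_{ab}=\Pi_aT\Pi_b$.

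Suppose that $a\ge b+2$. Let $R=\sup J_b$ and $\ell=(a-b-1)\lambda$. By Lemma~\ref{l:HS}(a),
\[
HT_{ab}-T_{ab}H=-2i\,\Pi_a[p_j,f(K)]\Pi_b .
\]
Lemma~\ref{l:syl} and \eqref{hyp} then give
\[
\|T_{ba}\|=\|T_{ab}\|\le4C_0\ell^{-1}e^{-(1+\kappa)\nu\ell}\sup_{J_a}f .
\]
Since $\sup_{J_a}f\le e^{\nu\ell+2}\inf_{J_b}f$, we conclude that
\begin{equation}\label{blocks}
\|f(K)^{-1}T_{ab}\|\le C\nu e^{-\kappa|a-b|/4}
\end{equation}
whenever $|a-b|\ge2$.

Now let $|a-b|\le1$. Cutting off $f$ minus a suitable constant, we can write $f=f_1+f_2+\text{const}$ with the following properties:
\begin{itemize}
\item $f_2$ vanishes near the closure of $J_a\cup J_b$;
\item $f_1$ is supported in $[R-4/\nu,R+4/\nu]\cap[1/2,\infty)$ for some $R\ge1$;
\item $|f_1^{(l)}|\le C_l\nu^l\inf_{J_a}f$.
\end{itemize}
Write $f_2=f_2\chi$, where $\chi$ is smooth, constant near infinity and zero on $J_a\cup J_b$. The Leibniz rule shows that $\Pi_a[x_j,f_2(K)]\Pi_b=0$. Lemma~\ref{l:HS}(a), with energy scale $R/\nu$ and $L=24$, gives $\|[x_j,f_1(K)]\|\le C\nu\inf_{J_a}f$. So \eqref{blocks} holds for all $a,b$, and Schur's test completes the proof. \hfill$\qed$

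\subsection{Proof of Proposition \ref{p:entire}}
Let $\eps\in(0,1/8]$ be a small constant, fixed below. Let $L$ be large and $P=e^{3\eps L^2/2}$. Consider the bounded operators
\[
B_s=\beta_s\big(\one(|K-P|\le2L)\big),\qquad t\le s\le t+1 .
\]
They satisfy $0\le B_s\le1$. A projection is an increasing limit of finite rank projections. So (W$_s$) implies $\Tr(AB_s)\ge0$ whenever $w_A$ is a non-negative Schwartz function. Consequently, for operators with Schwartz symbols,
\begin{equation}\label{dom}
|w_A|\le w_{A'}\quad\Longrightarrow\quad|\Tr(AB_s)|\le\Tr(A'B_s).
\end{equation}

\emph{Step 1: momentum localization of $B_s$.} Fix smooth functions $\chi_\pm:\R\to[0,1]$ such that
\begin{align*}
\chi_+(u)&=0\ \text{ for }|u|\le2,&\chi_+(u)&=1\ \text{ for }|u|\ge3,\\
\chi_-(u)&=1\ \text{ for }|u|\le1,&\chi_-(u)&=0\ \text{ for }|u|\ge2 .
\end{align*}
Let $g_\pm(k)=\exp\big(-\eps L^2\chi_\pm((k-P)/L)\big)$, and let $g$ denote either function. Lemma~\ref{l:HS}(b), with $R=P$, gives
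\[
\|\ad_{x_j}^l(g(K)-g(|p|))\|\le CL^C/P,\qquad l=0,1,2 .
\]
For large $L$, the right side is at most $\frac12e^{-\eps L^2}\le\frac12\inf g$. Moreover, $\|g(|p|)^{-1}\ad^l_{x_j}g(|p|)\|\le C(1+\eps L)^l$. It follows that
\[
g(K)^2\le4g(|p|)^2,\qquad \|g(K)^{-1}\ad_{x_j}^lg(K)\|\le C(1+\eps L)^l,
\]
with $C$ independent of $\eps$.

The initial projection is at most $g_+(K)^2$, and its complement is at most $g_-(K)^2$. Since $\beta_s(1)=1$, Lemma~\ref{l:def}(b) gives
\[
B_s\le Ce^{C\eps^2L^2}g_+(|p|)^2,\qquad 1-B_s\le Ce^{C\eps^2L^2}g_-(|p|)^2 .
\]
Fix $\eps$ so that $C\eps\le1/4$. Let $\varsigma$ be any state whose momentum distribution is Gaussian, with mean $\xi$ and covariance at most the identity. In this state the probability of $|p-\xi|\ge L$ is at most $Ce^{-L^2/4}$. Therefore
\begin{equation}\label{inout}
\begin{aligned}
\Tr(\varsigma B_s)&\le Ce^{-7\eps L^2/4}&&\text{if }|\xi|\ge P+4L,\\
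\Tr(\varsigma(1-B_s))&\le Ce^{-7\eps L^2/4}&&\text{if }|\xi|=P .
\end{aligned}
\end{equation}

\emph{Step 2: testing the equation.} Fix $x_0\in\R^n$ and a unit vector $\theta$. Let
\[
\phi_1=\phi_{x_0,(P+8L)\theta,1},\qquad \phi_2=\phi_{x_0,P\theta,1},\qquad A=\kb{\phi_1}{\phi_2}.
\]
With $k=8L\theta$ and $\xi_0=(P+4L)\theta$, we have
\[
w_A=2^ne^{ik\cdot x}e^{-|x-x_0|^2-|\xi-\xi_0|^2}.
\]
The operator $A_1=i[p^2,A]+GA$ has symbol $(2\xi\cdot\nabla_x+\frac D2\Delta_\xi)w_A$. Hence
\[
|w_A|+|w_{A_1}|\le CPL\,e^{-(|x-x_0|^2+|\xi-\xi_0|^2)/2}.
\]
The Gaussian on the right is the Wigner function of a displaced thermal state. By \eqref{dom} and \eqref{inout},
\[
|\Tr(AB_s)|+|\Tr(A_1B_s)|\le CPLe^{-7\eps L^2/4}=CLe^{-\eps L^2/4}.
\]

On the other hand,
\[
\frac d{ds}\Tr(AB_s)=\Tr(A_1B_s)+i\langle\phi_2,B_sV\phi_1\rangle-i\langle\phi_2,VB_s\phi_1\rangle .
\]
By \eqref{inout} and $0\le B_s\le1$, both $\|B_s\phi_1\|$ and $\|(1-B_s)\phi_2\|$ are at most $Ce^{-7\eps L^2/8}$. Integrating over $s\in[t,t+1]$, we obtain $|\langle\phi_2,V\phi_1\rangle|\le CLe^{-\eps L^2/4}$. In other words,
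\[
\Big|\int V(u)e^{-|u-x_0|^2}e^{ik\cdot u}\,du\Big|\le Ce^{-c|k|^2}
\]
for all $x_0$ and all large $|k|$. For bounded $k$ this estimate is trivial.

By Fourier inversion, $V(u)e^{-(u-x_0)^2}$ agrees almost everywhere with an entire function bounded by $Ce^{C|\im u|^2}$. Evaluating at $u=x_0+iy$ proves the proposition. \hfill$\qed$

\subsection{Proof of Proposition \ref{p:bdd}}
Put $r=1.001\eta$ and $d=P^{0.11}$.

\emph{Step 1: comparison of $K$ with $|p|$.} For real $\zeta$ with $|\zeta|\le r+1$, the operator $e^{\zeta\cdot p}Ve^{-\zeta\cdot p}=V(x-i\zeta)$ has norm at most $P^{1.1}$. Tile momentum space by cubes $Q$ of side $1/r$, with centers $c_Q$. Choosing $\zeta$ parallel to $c_Q-c_{Q'}$, we find
\[
\|\one(p\in Q)V\one(p\in Q')\|\le CP^{1.1}e^{-(r+1)|c_Q-c_{Q'}|}.
\]
By Schur's test, every bounded real function $\omega(p)$ with Lipschitz constant at most $r$ satisfies
\begin{equation}\label{Vom}
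\|e^{\omega}Ve^{-\omega}\|\le Cr^nP^{1.1}\le Pd/2 .
\end{equation}

We claim that, for $R\ge P$,
\begin{equation}\label{agmon}
\|e^{r(|p|-R-d)_+}\one(K\le R)\|\le2,\qquad \|e^{r(R-d-|p|)_+}\one(K\ge R)\|\le2 .
\end{equation}
For the first bound, let $\omega=\min\{r(|p|-R-d)_+,N\}$, $\Pi=\one(K\le R)$, $S=\one(|p|>R+d)$ and $T=Se^\omega\Pi$. Then
\[
p^2T-TH=-S(e^\omega Ve^{-\omega})e^\omega\Pi .
\]
Lemma~\ref{l:syl}, with gap at least $Rd$, and \eqref{Vom} give
\[
\|T\|\le\tfrac12\|e^\omega\Pi\|\le\tfrac12(\|T\|+1).
\]
Hence $\|e^\omega\Pi\|\le2$, and we let $N\to\infty$. For the second bound, take $\omega=r(R-d-|p|)_+$, $\Pi=\one(K\ge R)$ and $S=\one(|p|<R-d)$, and apply the same argument to $T^*$.

Inserting the two weights in \eqref{agmon}, for $R$ and for $R+\ell$ respectively, we get
\[
\Gamma(R,\ell)\le4(R+\ell)e^{-r(\ell-2d)}.
\]
This proves the proposition for $\ell\ge P^{0.15}$.

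\emph{Step 2: symbols of iterated commutators.} Let $\ell<P^{0.15}$ and $k=\lfloor r\ell\rfloor$. If $k=0$, the bound $\Gamma\le R$ suffices, so assume $k\ge1$. Note that $(k+1)^2\le P^{1/3}$.

Write $\ad_H^k(p_j)=a_k(x,p)$, with all derivatives on the right. Then $a_k=(\mathcal T+\mathcal E)^k\xi_j$ is a polynomial in $\xi$ of degree at most $k+1$, where
\[
\mathcal Ta=-2i\xi\cdot\nabla_xa,\qquad
\mathcal Ea=-\Delta_xa-\sum_{\alpha\ne0}\frac1{\alpha!}\,\partial_\xi^\alpha a\,(-i\partial_x)^\alpha V .
\]
Let $\eps=10^{-4}$, $\varrho=(1+\eps)R$ and $\delta=(k+1)^2/\varrho\le P^{-2/3}$. Define
\[
|a|_s=\sup\{|a(x,\xi)|:\ |\im x|\le s,\ \xi\in\R^n,\ |\xi|\le\varrho\}.
\]
For polynomials of degree at most $k+1$, Markov's inequality on a ball \cite{Ke} gives $|\partial_\xi^\alpha a|_s\le\delta^{|\alpha|}|a|_s$. Together with Cauchy's estimates for $a$ and $V$, this yields, for $s\le r+2$,
\[
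|\mathcal Ea|_{s-1/k}\le C(k^2+\delta P^{1.1})|a|_s\le CP^{0.44}|a|_s .
\]
For $1\le l\le k$, we apply Cauchy's estimate on the complex line through $x$ with direction $\xi$. Using $l!\le e\sqrt l\,(l/e)^l$, we get
\[
|\mathcal T^la|_{s-rl/k}\le l!\Big(\frac{2\varrho k}{rl}\Big)^l|a|_s\le e\sqrt k\,\Big(\frac{2\varrho k}{er}\Big)^l|a|_s .
\]

Now expand $(\mathcal T+\mathcal E)^k$ and start from $s=r+2$. Each product loses at most $r+1$ in $s$. A product with $q$ factors $\mathcal E$ contains at most $q+1$ blocks of the form $\mathcal T^l$. Therefore
\begin{equation}\label{symb}
|a_k|_1\le e\sqrt k\,\varrho\Big(\frac{2\varrho k}{er}+C\sqrt k\,P^{0.44}\Big)^k
\le CR\sqrt k\,\Big(\frac{1+2\eps}e\,2R\ell\Big)^k .
\end{equation}
In the last step we used $r\le C\log P$ and $k\le r\ell$.

\emph{Step 3: from symbols to operators.} Let $\chi(\xi)$ be a cutoff with uniformly bounded derivatives, supported in $|\xi|\le\varrho$ and equal to $1$ for $|\xi|\le(1+\eps/2)R$. On $\R^{2n}$, the derivatives of $a_k\chi$ up to any fixed order are bounded by $C|a_k|_1$. The Calder\'on--Vaillancourt theorem \cite{CV} bounds the norm of an operator by finitely many derivatives of its symbol. Hence $\|a_k(x,p)\chi(p)\|\le C|a_k|_1$.

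For the remaining part, note that the coefficient of $\xi^\alpha$ in $a_k$ is bounded by $|a_k|_1\delta^{|\alpha|}/\alpha!$. Also $\delta^{|\alpha|}|\xi^\alpha|/\alpha!\le2^{-|\alpha|}e^{2n\delta|\xi|}$. On the support of $1-\chi$ we have $2n\delta|\xi|\le r(|\xi|-R-d)$. So \eqref{agmon} gives
\[
\|a_k(x,p)(1-\chi(p))\one(K\le R)\|\le C|a_k|_1 .
\]
Combining these bounds with \eqref{iter} and \eqref{symb}, we arrive at
\[
\Gamma(R,\ell)\le CR\sqrt k\,e^{-(1-2\eps)k}\le CRe^{-(1-3\eps)r\ell}.
\]
Since $(1-3\eps)r\ge1.0005\eta$, the proof is complete. \hfill$\qed$

\subsection{Proof of Proposition \ref{p:poly}}
Let
\[
\Pi=\one(K\le R),\qquad h=R^{-1-1/m},\qquad u=R^{-1/m}x,\qquad v=p/R,\qquad q=H/R^2 .
\]
Then $[u_j,v_j]=ih$. The operator $q-v^2$ is a polynomial of degree $2m$ in $u$, with coefficients bounded uniformly in $R$. Moreover,
\begin{equation}\label{coer}
v^2+|u|^{2m}\le C(q+1).
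\end{equation}

Consider words $W$ in the letters $u_j$ and $v_j$. Give $u_j$ the weight $1$ and $v_j$ the weight $m$. The Leibniz rule shows the following.
\begin{itemize}
\item[($*$)] If $W$ has weight $l$, then $[q,W]$ is a linear combination of words of weight at most $l+m-1$. The sum of the moduli of the coefficients is at most $Clh$.
\end{itemize}

Let $b_l$ be the maximum of $\|W\Pi\|$ over words of weight at most $l$. It is finite, since $\operatorname{Ran}\Pi$ is spanned by finitely many Schwartz functions. We claim that $b_l\le C^l$ for $l\le1/h$. For $l\le m$ this follows from \eqref{coer}.

Let $W$ have weight $l$, with $m<l\le1/h$. It contains either a letter $v_j$ or $m$ letters $u_j$. Moving these to the left, we write $W=W_0W_1+W_2$. Here $W_0$ has weight $m$, $W_1$ has weight $l-m$, and the commutator terms $W_2$ satisfy $\|W_2\Pi\|\le mlh\,b_{l-1}$. By \eqref{coer}, ($*$) and $\|q\Pi\|\le1$,
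\[
\|W_0W_1\Pi\|^2\le C\|W_1\Pi\|\,\|(q+1)W_1\Pi\|\le Cb_{l-m}\,(2b_{l-m}+Clh\,b_{l-1}).
\]
Hence $b_l\le Cb_{l-1}$, which proves the claim.

By ($*$), for $k\ge1$ the operator $\ad_q^k(v_j)$ is a combination of words of weight at most $2mk$. The moduli of its coefficients sum to at most $(Ckh)^k$. If $2mkh\le1$, then \eqref{iter} gives
\[
\Gamma(R,\ell)\le R\,\big(CkR^{-1/m}/\ell\big)^k .
\]
Take $k=\lfloor2\ell\log P\rfloor$. Since $\ell\le2P$, we have $2mkh\le1$ for large $P$, and the bracket is at most $1/e$. Thus $\Gamma(R,\ell)\le Re^{-k}$, which also holds when $k=0$. \hfill$\qed$

\appendix
\section{On the construction of the semigroup}\label{app}

Let $\alpha_t(\rho)=e^{-iHt}\rho e^{iHt}$. The map $e^{tG}$ multiplies the kernel $\rho(x,x')$ by $e^{-Dt|x-x'|^2/2}$. Equivalently, it averages $e^{ik\cdot x}\rho e^{-ik\cdot x}$ over a centered Gaussian vector $k$ with covariance $Dt$ times the identity. Both maps are completely positive, unital, trace preserving and contractive on $\cS_2$.

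We check below that the closure of $\cL$, defined on Schwartz kernels, generates a contraction semigroup on $\cS_2$. Trotter's theorem \cite{Tr} then gives the strong limit
\begin{equation}\label{trotter}
\beta_t=\lim_{N\to\infty}\big(\alpha_{t/N}\,e^{tG/N}\big)^N .
\end{equation}

\emph{Condition (B).} For $V=0$, the semigroup is explicit and preserves Schwartz kernels. These therefore form a core in both $\cS_1$ and $\cS_2$. The term $-i[V,\cdot\,]$ is a bounded perturbation, so \eqref{trotter} holds in both spaces. We extend $\beta_t$ to bounded operators as the dual of $\beta'_t$ on $\cS_1$. The extension is positive, unital and normal, and \eqref{trotter} holds for it in the weak-$*$ sense.

\emph{Condition (P).} Identify $\cS_2$ with $L^2(\R^{2n})$, and let $\mathcal N=H_x+H_{x'}$. Schwartz functions form a core for $\mathcal N$. The operator $\cL$ is dissipative and $\mathcal N$-bounded. With $\delta_j=x_j-x_j'$, we have
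\[
\re\langle\mathcal Nu,\delta_j^2u\rangle=\langle\delta_ju,\mathcal N\delta_ju\rangle-2\|u\|^2
\]
for Schwartz $u$. Hence $\re\langle\mathcal Nu,\cL u\rangle\le nD\langle u,\mathcal Nu\rangle$ on the domain of $\mathcal N$.

Let $\lambda>nD$, and let $v$ be orthogonal to the range of $\lambda-\cL$. Taking $u=\mathcal N^{-1}v$ gives $(\lambda-nD)\langle u,\mathcal Nu\rangle\le0$, so $v=0$. The Lumer--Phillips theorem now applies.

For a density operator $\rho$, the approximants in \eqref{trotter} have energy $\Tr(H\rho)+nDt$. Therefore
\begin{equation}\label{energy}
\Tr(H\beta_t(\rho))\le\Tr(H\rho)+nDt .
\end{equation}
Since $H$ has compact resolvent, the approximants converge in $\cS_1$ when the energy is finite, and then for all $\rho$ by density. Thus $\beta_t$ is completely positive and trace preserving.

Finally, $2\re\langle X,\cL X\rangle=-D\sum_j\|\delta_jX\|_2^2$ on Schwartz kernels. This identity shows that the graph norm of $\cL$ controls $\|\delta_jX\|_2$, so it extends to the domain of the closure. For every $X$ with Schwartz kernel we obtain
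\begin{equation}\label{diss}
\frac d{dt}\|\beta_t(X)\|_2^2=-D\sum_j\|\delta_j\beta_t(X)\|_2^2 .
\end{equation}

\end{document}
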